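\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,float,fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KN}{\mathcal{KN}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\ket}[1]{\lvert #1\rangle}

\title{A short proof of solvability for the lattice model of Kirillov's polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brubaker, Dasher, Hu, Jain, Li, Lin, Mihaila, Tran and \"Unel showed that Kirillov's three-parameter polynomials are partition functions of a solvable lattice model. Their proof of the Yang--Baxter equation is an exhaustive computer calculation. We give a short proof by hand, for the same model and for all values of the parameters. Every Boltzmann weight is obtained from one linear combination of the two products of a creation and an annihilation operator, and the Yang--Baxter equation follows from two cubic identities for these operators.
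\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many polynomials defined by divided difference operators are also partition functions of colored lattice models. The usual argument has two parts. One proves a Yang--Baxter equation for the Boltzmann weights, and one then moves a crossing along two rows of the lattice to obtain the recursion that defines the polynomials. The second part is routine. The first is often inherited from a quantum group, as in \cite{BW,ABW}.

Brubaker et al.\ \cite{BD} carried out this program for a family of polynomials of Kirillov \cite{K} that contains the Schubert, Grothendieck and Hecke--Grothendieck polynomials. They did not have a quantum group description of their weights. Instead they sorted the boundary conditions of the Yang--Baxter equation into finitely many types, worked through one type in the text, and verified all of them with a SageMath program \cite[Theorem 3.3 and Appendix B]{BD}. In this paper we replace that verification with a short algebraic argument.

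We first recall the polynomials. Let $s_i\in S_n$ be the simple transposition, and let $f^{s_i}$ be the result of exchanging $x_i$ and $x_{i+1}$ in a polynomial $f$ in $\bx=(x_1,\dots,x_n)$. Put $\partial_i f=(f^{s_i}-f)/(x_{i+1}-x_i)$. For parameters $\alpha,\beta,\gamma$, Kirillov's operators are
\begin{equation}\label{eq:T}
T_i=-\beta+Q(x_i,x_{i+1})\,\partial_i,\qquad
Q(x,y)=1+(\alpha+\beta+\gamma)x+\gamma y+(\alpha+\gamma)(\beta+\gamma)xy.
\end{equation}
They satisfy the braid relations \cite{K}, so $T_w=T_{i_1}\cdots T_{i_k}$ is the same for all reduced words $w=s_{i_1}\cdots s_{i_k}$.

\begin{definition}[{\cite[Definition 1.1]{BD}}]
The \emph{twisted Kirillov polynomial} of $w\in S_n$ and a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$ is
\[
\KN_w^{(\alpha,\beta,\gamma)}(\bx;\lambda)=T_w\Big(\prod_{i=1}^n x_i^{\lambda_1-\lambda_{n+1-i}+n-i}\Big).
\]
\end{definition}

The result to be proved is the main theorem of \cite{BD}.

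\begin{theorem}[{\cite[Theorem 1.2]{BD}}]\label{thm:main}
For every $n\ge1$ there is a solvable lattice model, with weights depending on $\alpha,\beta,\gamma$ and $x_1,\dots,x_n$, that has the following property. To every $w\in S_n$ and every partition $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$ there corresponds a boundary condition with partition function $\KN_w^{(\alpha,\beta,\gamma)}(\bx;\lambda)$.
\end{theorem}

We use the weights and boundary conditions of \cite{BD}, and we prove the Yang--Baxter equation for all boundary labels. The positivity theorems of that paper therefore follow as well, as we recall in Section~\ref{sec:app}. No computer calculation or outside result is used, except that the braid relations are needed to define $T_w$.

The proof rests on one observation. Collect the weights of the vertices with left label $a$ and right label $b$ into a matrix indexed by the vertical labels. After a diagonal change of basis, this matrix is
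\begin{equation}\label{eq:intro}
\big(1+(\alpha+\beta+\gamma)x\big)\,e_af_b+x\,f_be_a
\end{equation}
for certain creation operators $e_a$ and annihilation operators $f_b$. The formula is the same whether $a<b$, $a=b$ or $a>b$, and whether or not the edges are colored. The Yang--Baxter equation thus becomes one relation among words with two $e$'s and two $f$'s, and this relation is a formal consequence of identities for words of length at most three.

The model, its $R$-matrix, and the argument of Section~\ref{sec:proof} are due to \cite{BD}. That paper reports an extension of the model in Dasher's thesis \cite{D}, which we know only from this report. Writing an $L$-matrix in terms of $q$-oscillators is a classical idea, going back to Jimbo's $L$-operator \cite{J} and Hayashi's oscillator representations \cite{H}. The closest precedents known to us are the following two. Garbali, de Gier and Wheeler \cite{GGW} give a bosonic $L$-matrix of similar shape, and obtain its Yang--Baxter equation by applying an algebra homomorphism to Jimbo's solution. Aggarwal, Borodin and Wheeler \cite{ABW} construct fermionic weights by fusion and analytic continuation. Our cubic identities are relatives of the $q$-Serre relations and of the web relations of \cite{CKM}. What we add is the expression \eqref{eq:intro} for the weights of \cite{BD}, and a direct proof of solvability from it.

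\section{The lattice model}

\subsection{Boltzmann weights}

The \emph{colors} are $1,\dots,n$. A horizontal edge of a square grid is labeled by a color or by $0$, and a vertical edge is labeled by a set of colors. (The label $0$ is written $+$ in \cite{BD}.) Each row has a spectral parameter. The weight of a vertex depends on this parameter and on the four adjacent labels. A \emph{state} is a labeling of all edges, and its weight is the product of the weights of its vertices. The \emph{partition function} is the sum of the weights of the states with given boundary labels.

We use the abbreviations
\begin{gather*}
p=-\alpha,\qquad q=-\beta,\qquad \hat x=1+(\alpha+\beta+\gamma)x,\\
u(x)=\hat x+qx=1+(\alpha+\gamma)x,\qquad v(x)=\hat x+px=1+(\beta+\gamma)x.
\end{gather*}
For a set $S$ of colors, $m_c(S)$ is the number of elements of $S$ greater than $c$. Define $g_k$ for all $k\in\mathbb Z$ by
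\begin{equation}\label{eq:g}
g_0=1,\qquad g_1=\gamma,\qquad g_{k+1}+pq\,g_{k-1}=(p+q)\,g_k.
\end{equation}
The weights are listed in Figure~\ref{fig:L}.

\begin{figure}[H]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{cccc@{\qquad}l}
\toprule
\text{left}&\text{right}&\text{top}&\text{bottom}&\text{weight}\\
\midrule
0&0&\Sigma&\Sigma&\hat x\,g_{|\Sigma|}+pq\,x\,g_{|\Sigma|-1}\\
c&c&\Sigma&\Sigma&(pq)^{m_c(\Sigma)}\,\hat x\quad\text{if }c\in\Sigma\\
c&c&\Sigma&\Sigma&(pq)^{m_c(\Sigma)}\,x\quad\text{if }c\notin\Sigma\\
0&c&S&S\cup\{c\}&p^{m_c(S)}\,u(x)\,v(x)\\
c&0&S\cup\{c\}&S&q^{m_c(S)}\,g_{|S|}\\
c&d&S\cup\{c\}&S\cup\{d\}&q^{m_c(S)}\,p^{m_d(S)}\,u(x)\\
d&c&S\cup\{d\}&S\cup\{c\}&q^{m_d(S)}\,p^{m_c(S)}\,v(x)\\
\bottomrule
\end{array}
\]
\caption{Vertex weights in a row with spectral parameter $x$. Here $c<d$ are colors, and the set $S$ contains neither horizontal label. All other vertices have weight $0$.}
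\label{fig:L}
\end{figure}

Colors are conserved at each vertex: they arrive from the top or the right and leave to the left or the bottom. Since $pq\,g_{-1}=-(\alpha+\beta+\gamma)$, the vertex with no colors has weight $1$, and all weights lie in $\mathbb Z[\alpha,\beta,\gamma,x]$. We may therefore treat the parameters as indeterminates and calculate with rational functions. The final identities are polynomial, so they hold under every specialization.

\begin{remark}
Figure~\ref{fig:L} is \cite[Figure 2.1]{BD} in different notation. This is immediate except for the first and fifth lines. There \cite{BD} uses the complete homogeneous symmetric polynomials $h_k=h_k(\alpha,\beta)$, with $h_{-1}=0$ and $h_{-2}=-1/\alpha\beta$. The two descriptions agree because
\begin{align*}
g_k&=(-1)^{k+1}\big(\gamma h_{k-1}+\alpha\beta h_{k-2}\big),\\
\hat x g_k+pq\,xg_{k-1}&=(-1)^{k+1}\big((\gamma+(\alpha+\gamma)(\beta+\gamma)x)h_{k-1}+\alpha\beta h_{k-2}\big)
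\end{align*}
for $k\ge0$. In each formula, both sides satisfy the recurrence in \eqref{eq:g} and they agree for $k=0,1$.
\end{remark}

\subsection{Boundary conditions and the initial partition function}

Fix $\lambda$, and put $\mu_c=\lambda_c+n-c$ and $N=\mu_1$, so that $\mu_1>\dots>\mu_n$. The grid has rows $1,\dots,n$ from top to bottom and columns $N,\dots,0$ from left to right. Row $i$ has spectral parameter $x_i$. The top edge of column $\mu_c$ is labeled $\{c\}$, and the left edge of row $i$ is labeled $n+1-w^{-1}(i)$. Every other boundary edge is labeled $0$ or $\varnothing$. Write $Z_w$ for the partition function.

\begin{proposition}\label{prop:seed}
We have $Z_{\mathrm{id}}=\prod_{i=1}^n x_i^{\lambda_1-\lambda_{n+1-i}+n-i}$.
\end{proposition}

\begin{proof}
Consider a state of non-zero weight. Put $c=n+1-i$, and suppose that the colors entering row $i$ from above are $1,\dots,c$, in columns $\mu_1,\dots,\mu_c$. This holds for $i=1$. Color $c$ must leave at the left end of row $i$, so it turns left in column $\mu_c$ and occupies every horizontal edge from there to the boundary. The smaller colors, which enter to its left, must then go straight down. So the supposition holds for the next row, and the state is unique.

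In row $i$, the turning vertex has weight $g_0=1$ and the vertices to its right have weight $1$. Each of the $N-\mu_c=\lambda_1-\lambda_{n+1-i}+n-i$ vertices to its left has weight $x_i$, because its vertical edges carry only colors smaller than $c$.
\end{proof}

We will prove Theorem~\ref{thm:main} in the following explicit form.

\begin{theorem}\label{thm:explicit}
The model of Figure~\ref{fig:L} is solvable, and $Z_w=\KN_w^{(\alpha,\beta,\gamma)}(\bx;\lambda)$ for all $w$ and $\lambda$.
\end{theorem}

For example, take $n=2$, $\lambda=(0,0)$ and $w=s_1$. Color $2$ either turns left in the first row or continues down to the second. The two states have weights $u(x_1)$ and $(\gamma+(\alpha+\gamma)(\beta+\gamma)x_1)x_2$, whose sum is $Q(x_1,x_2)-\beta x_1=T_1(x_1)$.

\section{Solvability of the model}

Let $L_{ab}(x)$ be the matrix whose $(\Sigma,\Sigma')$ entry is the weight of the vertex with left label $a$, right label $b$, top label $\Sigma$ and bottom label $\Sigma'$. We regard $L(x)=(L_{ab}(x))_{0\le a,b\le n}$ as a matrix with non-commuting entries. For two such matrices, $A\otimes B$ has the entry $A_{ab}B_{cd}$ in row $(a,c)$ and column $(b,d)$.

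\begin{definition}
The model is \emph{solvable} if some non-zero matrix $R(x,y)$ with scalar entries satisfies the \emph{Yang--Baxter equation}
\begin{equation}\label{eq:RLL}
R(x,y)\,\big(L(x)\otimes L(y)\big)=\big(L(y)\otimes L(x)\big)\,R(x,y).
\end{equation}
\end{definition}

The entries of $L_{ab}(x)L_{cd}(y)$ are the partition functions of two vertices stacked in a column, with parameter $x$ on top. Read $R_{ac,bd}$ as the weight of a crossing with $a,c$ on its upper and lower left edges and $b,d$ on its upper and lower right edges. Then \eqref{eq:RLL} is the equality of three-vertex partition functions required in \cite[Figure 3.1]{BD}, with $(x,y)=(x_i,x_j)$.

\subsection{The $R$-matrix}

Define a block diagonal matrix $H$, indexed by ordered pairs of horizontal labels, as follows. Its diagonal entry at $(0,0)$ is $p+q$, and its diagonal entry at $(c,c)$ is $0$ for each color $c$. For $a>c\ge0$, its block on the pairs $(a,c),(c,a)$, in this order, is
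\[
\begin{pmatrix}p&1\\ pq&q\end{pmatrix}.
\]
Let $K(x)=\operatorname{diag}(v(x),1,\dots,1)$, where the first entry belongs to the label $0$, and set
\begin{equation}\label{eq:R}
R^\circ=Q(y,x)\,I+(y-x)H,\qquad
R(x,y)=\big(K(y)\otimes K(x)\big)\,R^\circ\,\big(K(x)\otimes K(y)\big)^{-1}.
\end{equation}
Expanding the definitions gives $\hat xy-x\hat y=y-x$ and
\begin{equation}\label{eq:Q}
\begin{aligned}
Q(y,x)&=\hat x\hat y+(p+q)\,x\hat y+pq\,xy,&\qquad Q(y,x)+(p+q)(y-x)&=Q(x,y),\\
Q(y,x)+p(y-x)&=u(x)v(y),& Q(y,x)+q(y-x)&=v(x)u(y).
\end{aligned}
\end{equation}
So $R(x,y)$ has the diagonal entry $Q(x,y)$ at $(0,0)$ and $Q(y,x)$ at $(c,c)$ for each color $c$. Its block on $(a,c),(c,a)$ is
\begin{equation}\label{eq:blocks}
\begin{pmatrix}u(x)v(y)&y-x\\ pq(y-x)&v(x)u(y)\end{pmatrix}\ \text{ if }a>c>0,\qquad
\begin{pmatrix}u(x)v(x)&y-x\\ pq(y-x)&u(y)v(y)\end{pmatrix}\ \text{ if }a>c=0.
\end{equation}
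These are the weights in \cite[Figure 3.2]{BD}. They are polynomials, and the entry $y-x$ is non-zero for all $\alpha,\beta,\gamma$.

\begin{theorem}\label{thm:YBE}
The matrix $R(x,y)$ satisfies \eqref{eq:RLL}.
\end{theorem}

\subsection{Creation and annihilation operators}

Consider the vector space with basis $\ket{\ell,S}$, where $\ell\in\mathbb Z$ and $S$ is a set of colors. One may think of $\ket{\ell,S}$ as $\ell$ particles, of which $\ell-|S|$ have the label $0$, although this number is allowed to be negative. Define operators $e_a$ and $f_a$, for $0\le a\le n$, by
\begin{align*}
e_c\ket{\ell,S}&=q^{m_c(S)}\ket{\ell+1,S\cup\{c\}},&
f_c\ket{\ell+1,S\cup\{c\}}&=p^{m_c(S)}\ket{\ell,S},\\
e_0\ket{\ell,S}&=q^{\ell}\ket{\ell+1,S},&
f_0\ket{\ell+1,S}&=p^{\ell}g_{|S|-\ell}\ket{\ell,S}.
\end{align*}
In the first line $c$ is a color not in $S$. The operator $e_c$ kills the basis vectors that contain $c$, and $f_c$ kills those that do not. In particular $e_c^2=f_c^2=0$ for every color $c$.

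\begin{lemma}\label{lem:rel}
For $a>c\ge0$ we have
\begin{equation}\label{eq:swap}
e_ce_a=q\,e_ae_c,\qquad f_ae_c=q\,e_cf_a,\qquad f_af_c=p\,f_cf_a,\qquad f_ce_a=p\,e_af_c.
\end{equation}
Moreover,
\begin{equation}\label{eq:serre}
(p+q)\,e_0f_0e_0=pq\,e_0e_0f_0+f_0e_0e_0,\qquad (p+q)\,f_0e_0f_0=pq\,e_0f_0f_0+f_0f_0e_0.
\end{equation}
\end{lemma}

\begin{proof}
An operator with index $c<a$ does not change the coefficient with which $e_a$ or $f_a$ acts. On the other hand, adding a particle of color $a$ multiplies the coefficient of $e_c$ by $q$ and that of $f_c$ by $p$. Indeed, it raises $m_c(S)$ and $\ell$ by one and fixes $|S|-\ell$. In each relation of \eqref{eq:swap}, the operator with index $c$ acts while $a$ is present on the left side, and while $a$ is absent on the right side. This proves \eqref{eq:swap}.

Fix $S$ and put $\nu_\ell=(pq)^\ell g_{|S|-\ell}$. On $\ket{\ell,S}$ the operators $f_0e_0$ and $e_0f_0$ act by the scalars $\nu_\ell$ and $\nu_{\ell-1}$. Apply the first relation of \eqref{eq:serre} to $\ket{\ell,S}$ and the second to $\ket{\ell+1,S}$. Both reduce to $(p+q)\nu_\ell=pq\,\nu_{\ell-1}+\nu_{\ell+1}$, which is \eqref{eq:g}.
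\end{proof}

Now define, for all $0\le a,b\le n$,
\[
\Lambda_{ab}(x)=\hat x\,e_af_b+x\,f_be_a.
\]
These operators preserve $\ell$. On the subspace $\ell=1$ we identify $\Lambda_{ab}(x)$ with its matrix, whose $(\Sigma,\Sigma')$ entry is the coefficient of $\ket{1,\Sigma}$ in $\Lambda_{ab}(x)\ket{1,\Sigma'}$.

\begin{lemma}\label{lem:weights}
On the subspace $\ell=1$ we have $L(x)=K(x)\Lambda(x)K(x)^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:swap}, $\Lambda_{ab}(x)$ equals $u(x)e_af_b$ if $a<b$ and $v(x)e_af_b$ if $a>b$. In these cases $e_af_b$ passes through a vector $\ket{0,S}$ with $a,b\notin S$. The factor $f_b$ contributes $p^{m_b(S)}$, or $g_{|S|}$ if $b=0$. The factor $e_a$ contributes $q^{m_a(S)}$, or $1$ if $a=0$. Conjugation by $K(x)$ multiplies by $v(x)$ when $a=0$ and divides by $v(x)$ when $b=0$. This gives the last four lines of Figure~\ref{fig:L}.

For a color $c$, only $e_cf_c$ is non-zero on $\ket{1,\Sigma}$ if $c\in\Sigma$, and only $f_ce_c$ if $c\notin\Sigma$. Either one acts by $(pq)^{m_c(\Sigma)}$, which gives the second and third lines. Finally $e_0f_0$ and $f_0e_0$ act on $\ket{1,\Sigma}$ by $g_{|\Sigma|}$ and $pq\,g_{|\Sigma|-1}$, which gives the first line.
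\end{proof}

\subsection{Proof of the Yang--Baxter equation}

A family of operators $X=(X_{ac})$ indexed by ordered pairs can be multiplied by $H$ as a column or as a row. For $a>c$,
\begin{equation}\label{eq:act}
\begin{aligned}
(HX)_{ac}&=pX_{ac}+X_{ca},&\qquad (HX)_{ca}&=q\,(HX)_{ac},\\
(XH)_{ca}&=X_{ac}+qX_{ca},& (XH)_{ac}&=p\,(XH)_{ca}.
\end{aligned}
\end{equation}
In the next lemma, a word with two unindexed letters denotes the family in which these letters carry the indices of the pair, in order. For instance, $ef_be$ has $(a,c)$ component $e_af_be_c$.

\begin{lemma}\label{lem:cubic}
For every $0\le b\le n$,
\begin{align}
H(ee)&=(p+q)\,ee,&(ff)H&=(p+q)\,ff,\label{eq:two}\\
H(ef_be)&=pq\,eef_b+f_bee,&(fe_bf)H&=pq\,e_bff+ffe_b.\label{eq:three}
\end{align}
\end{lemma}

\begin{proof}
For a color $c$, the $(c,c)$ components of all terms vanish. The $(0,0)$ components of \eqref{eq:two} are trivial. Those of \eqref{eq:three} are \eqref{eq:serre} if $b=0$. If $b>0$, then \eqref{eq:swap} reduces them to $(p+q)q=pq+q^2$ and $(p+q)p=pq+p^2$.

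Now let $a>c$. Since $e_ce_a=q\,e_ae_c$ and $f_af_c=p\,f_cf_a$, the identities \eqref{eq:two} follow at once from \eqref{eq:act}. For the same reason, the right sides of \eqref{eq:three} obey the proportionalities in \eqref{eq:act}. So it suffices to check one of the two components of each identity in \eqref{eq:three}, namely
\[
p\,e_af_be_c+e_cf_be_a=pq\,e_ae_cf_b+f_be_ae_c,\qquad
f_ae_bf_c+q\,f_ce_bf_a=pq\,e_bf_cf_a+f_cf_ae_b.
\]
These hold term by term. If $b<a$, we exchange the letters with indices $a$ and $b$ by \eqref{eq:swap}:
\begin{align*}
p\,e_af_be_c&=f_be_ae_c,& e_cf_be_a&=p\,e_ce_af_b=pq\,e_ae_cf_b,\\
q\,f_ce_bf_a&=f_cf_ae_b,& f_ae_bf_c&=q\,e_bf_af_c=pq\,e_bf_cf_a.
\end{align*}
Otherwise $b>c$, and we exchange the letters with indices $b$ and $c$:
\begin{align*}
p\,e_af_be_c&=pq\,e_ae_cf_b,& e_cf_be_a&=q^{-1}f_be_ce_a=f_be_ae_c,\\
q\,f_ce_bf_a&=pq\,e_bf_cf_a,& f_ae_bf_c&=p^{-1}f_af_ce_b=f_cf_ae_b.\qedhere
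\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:YBE}]
To a word $W$ with two $e$'s and two $f$'s we attach a matrix $[W]$. Its entry in row $(a,c)$ and column $(b,d)$ is $W$ with the $e$'s indexed by $a,c$ and the $f$'s by $b,d$, from left to right. Thus $[effe]$ has entries $e_af_bf_de_c$, and
\[
P(x,y)\coloneqq\Lambda(x)\otimes\Lambda(y)=\hat x\hat y\,[efef]+\hat xy\,[effe]+x\hat y\,[feef]+xy\,[fefe].
\]
With $D=[effe]-[feef]$, it follows that
\begin{equation}\label{eq:first}
P(x,y)-P(y,x)=(\hat xy-x\hat y)D=(y-x)D.
\end{equation}
Multiplying the identities of Lemma~\ref{lem:cubic} on either side by the remaining letters, we obtain
\begin{align*}
H[efef]&=pq\,[eeff]+[feef],&[efef]H&=pq\,[eeff]+[effe],\\
H[fefe]&=pq\,[feef]+[ffee],&[fefe]H&=pq\,[effe]+[ffee],\\
H[feef]&=(p+q)[feef],&[effe]H&=(p+q)[effe],\\
H[eeff]&=(p+q)[eeff],&[eeff]H&=(p+q)[eeff].
\end{align*}
Computing $H[efef]H$ in two ways from the first and last lines gives one more relation,
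\[
H[effe]=[feef]H.
\]
Now expand $HP(x,y)-P(y,x)H$. By the first three lines, the terms with $\hat x\hat y$, $xy$ and $x\hat y$ contribute $-D$, $-pq\,D$ and $-(p+q)D$. The terms with $\hat xy$ cancel by the last relation. So by \eqref{eq:Q},
\begin{equation}\label{eq:second}
HP(x,y)-P(y,x)H=-\big(\hat x\hat y+pq\,xy+(p+q)x\hat y\big)D=-Q(y,x)D.
\end{equation}
Adding $Q(y,x)$ times \eqref{eq:first} to $y-x$ times \eqref{eq:second} yields
\[
R^\circ P(x,y)=P(y,x)R^\circ.
\]
Restrict to $\ell=1$, and multiply by $K(y)\otimes K(x)$ on the left and by $(K(x)\otimes K(y))^{-1}$ on the right. By Lemma~\ref{lem:weights} and \eqref{eq:R}, the result is \eqref{eq:RLL}.
\end{proof}

\subsection{Comparison with known $R$-matrices}

Nothing in this subsection is needed later. Since $H^2=(p+q)H$, the matrix $\sigma=H-pI$ satisfies $(\sigma-\alpha)(\sigma+\beta)=0$, which is also the quadratic relation of the $T_i$. From \eqref{eq:Q},
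\[
(\alpha-\beta)R^\circ=v(x)u(y)\,(H-pI)-u(x)v(y)\,(H-qI).
\]
So for $\alpha\ne\beta$, and up to a scalar, $R^\circ$ depends only on the ratio $z(y)/z(x)$, where $z=u/v$. In this variable it has the form of a twisted Perk--Schultz matrix \cite{PS}, with the label $0$ of opposite parity to the colors. This suggests that the weights of Figure~\ref{fig:L} are a twisted and reparametrized case of those in \cite{ABW}. We have not carried out that comparison.

\section{Proof of the main theorem}\label{sec:proof}

What remains is the standard train argument \cite{Baxter,BBF}, applied as in \cite[Section 4]{BD}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:explicit}]
The model is solvable by Theorem~\ref{thm:YBE}. Let $M(x)=L^{(N)}(x)\cdots L^{(0)}(x)$, where $L^{(k)}(x)$ is a copy of $L(x)$ acting on the labels of column $k$. Then $Z_w$ is the entry of
\[
M_{a_1,0}(x_1)\cdots M_{a_n,0}(x_n),\qquad a_i=n+1-w^{-1}(i),
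\]
selected by the top and bottom boundaries. Entries belonging to different columns commute, so $M(x)\otimes M(y)$ is the ordered product of the matrices $L^{(k)}(x)\otimes L^{(k)}(y)$. Hence \eqref{eq:RLL} holds with $M$ in place of $L$. For colors $a>c$, its entry in row $(a,c)$ and column $(0,0)$ reads, by \eqref{eq:blocks},
\begin{equation}\label{eq:train}
u(x)v(y)\,M_{a,0}(x)M_{c,0}(y)+(y-x)\,M_{c,0}(x)M_{a,0}(y)=Q(x,y)\,M_{a,0}(y)M_{c,0}(x).
\end{equation}

Suppose that $s_iw$ is longer than $w$. Then $w^{-1}(i)<w^{-1}(i+1)$, so $a_i>a_{i+1}$, and passing from $w$ to $s_iw$ exchanges these two labels. Apply \eqref{eq:train} to rows $i$ and $i+1$, with $(x,y)=(x_i,x_{i+1})$. Since $u(x)v(y)=Q(x,y)+\beta(y-x)$ by \eqref{eq:Q}, we get
\[
\big(Q(x_i,x_{i+1})+\beta(x_{i+1}-x_i)\big)Z_w+(x_{i+1}-x_i)Z_{s_iw}=Q(x_i,x_{i+1})\,Z_w^{s_i}.
\]
By \eqref{eq:T}, this says that $Z_{s_iw}=T_iZ_w$. Induction on the length of $w$ gives $Z_w=T_wZ_{\mathrm{id}}$, and Proposition~\ref{prop:seed} completes the proof.
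\end{proof}

\section{Application to Kirillov's positivity conjecture}\label{sec:app}

We conclude by recovering two positivity theorems from \cite[Theorem 1.4 and Section 5]{BD}. They are stated there for $\lambda=\boldsymbol 0$, but the arguments given there apply to every $\lambda$. The first statement, for $\lambda=\boldsymbol 0$, is Kirillov's conjecture for the Hecke--Grothendieck polynomials.

\begin{corollary}
For all $w$ and $\lambda$, the polynomials $\KN_w^{(\alpha,\beta,0)}(\bx;\lambda)$ and $\KN_w^{(-\alpha,-\beta,\alpha+\beta)}(\bx;\lambda)$ lie in $\mathbb N[\alpha,\beta][x_1,\dots,x_n]$.
\end{corollary}

\begin{proof}
Let $\gamma=0$. Down a column, the number of colors changes by at most one at each vertex and ends at zero. So if some vertical edge has two or more colors, then some vertex has two colors on top and one at the bottom. Its weight is a multiple of $g_1=0$. In the remaining states, $|\Sigma|\le1$ and $S=\varnothing$ in Figure~\ref{fig:L}. Every vertex weight is then one of $1$, $x$, $\hat x$, $\alpha\beta x$, $u(x)$, $v(x)$ and $u(x)v(x)$, all of which have non-negative coefficients.

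With the parameters $(-\alpha,-\beta,\alpha+\beta)$ we have $p=\alpha$, $q=\beta$, $\hat x=1$, $u(x)=1+\beta x$ and $v(x)=1+\alpha x$. Also $g_k=h_k(\alpha,\beta)$ for $k\ge-1$, by \eqref{eq:g}. Every weight in Figure~\ref{fig:L} therefore has non-negative coefficients.
\end{proof}

\end{document}
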